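\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{^{\uparrow}}
\newcommand{\vocab}[1]{\textbf{#1}}

\title{On the Size of Symmetric Intersecting Families of Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for every fixed $k\geq3$, the largest intersecting family in $[k]^n$ that is invariant under a transitive group of coordinate permutations has size $k^nn^{1-\alpha+o(1)}$, where $\alpha=\log k/\log\frac k{k-1}$. This answers a question of Eberhard, Kahn, Narayanan, and Spirkl, whose upper bound was $O(k^nn^{-c/k})$. We also determine the logarithm of the largest density asymptotically whenever $3\leq k=o(\sqrt{n/\log n})$, and up to a constant factor for all $k\geq 3$, improving the bounds of Keller, Lifshitz, and Marcus.
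\end{abstract}
\maketitle

\section{Introduction}
\subsection{Our Result}
A family $\calA\subseteq[k]^n$ is \vocab{intersecting} if any two of its members agree in some coordinate, and \vocab{symmetric} if it is invariant under a transitive group of permutations of the coordinates. Eberhard, Kahn, Narayanan, and Spirkl \cite[\S4]{EKNS} asked how large a symmetric intersecting family can be when $k\geq3$. Write the maximum size as $e^{-\Delta(n,k)}k^n$, and put
$$\alpha=\frac{\log k}{\log k-\log(k-1)},\qquad Q=\frac n{k^2\log n}.$$

\begin{theorem}\label{thm:main}
Let $n\to\infty$ and $k=k(n)\geq3$.
\begin{enumerate}[label=(\alph*)]
\item If $Q\to\infty$, then $\Delta(n,k)=(1+o(1))(\alpha-1)\log Q$.
\item If $Q=\Theta(1)$, then $\Delta(n,k)=\Theta(\sqrt{n\log n})$.
\item If $Q\to0$ and $\ell=\frac12\log(1/Q)$, then
$$(1-o(1))\sqrt{n\ell\log(k\sqrt n)}\leq\Delta(n,k)\leq(1+o(1))\sqrt{2n\ell\log k}.$$
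\end{enumerate}
\end{theorem}

For example, the maximum size in $[3]^n$ is $3^nn^{-1.709\ldots+o(1)}$. The two bounds in (c) match when $k=n^{1/2+o(1)}$, and their ratio never exceeds $\sqrt2+o(1)$. For larger powers of $n$, the lower bound is the best one that holds for all $n$.

\begin{theorem}\label{thm:sharp}
For every $c>\frac12$ and $\eps>0$, there are infinitely many $n$ such that $k=\lceil n^c\rceil$ satisfies $\Delta(n,k)\leq(1+\eps)\sqrt{n\ell\log(k\sqrt n)}$.
\end{theorem}

For comparison, the earlier bounds are as follows.

\begin{theorem}[\cite{EKNS,KLM}]
There is a constant $c>0$ such that
\begin{itemize}
\item $\Delta(n,k)\geq\frac ck\log n-O(1)$ for fixed $k\geq3$;
\item $\Delta(n,k)\geq ck/\log n-O(1)$ for $2\log n\leq k\leq\sqrt n\log n$;
\item $\Delta(n,k)\geq c\sqrt n-O(1)$ for $k>\sqrt n\log n$.
\end{itemize}
\end{theorem}

The first is from \cite{EKNS}. The other two are due to Keller, Lifshitz, and Marcus \cite{KLM}, who also showed that the second is tight up to a factor $O(\log k\log^2n)$.

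A family is \vocab{set-intersecting} if, for some symmetric intersecting family $\calB$ of subsets of $[n]$, it consists of the vectors that equal a fixed letter on some member of $\calB$. It was suggested in \cite{EKNS} that the largest symmetric intersecting families may be set-intersecting. All our constructions have this form, so Theorem~\ref{thm:main}(a) confirms the suggestion at the level of the exponent. We do not prove its exact version.

\subsection{Intersecting Families with Symmetry}
Without symmetry, the largest intersecting family in $[k]^n$ has size $k^{n-1}$, which is attained by fixing one coordinate. For $k=2$ and odd $n$, majority gives a symmetric family of the same size. For fixed $k\geq3$, the junta theorem of Dinur, Friedgut, and Regev \cite{DFR} already implies that symmetry forces density $o(1)$.

The analogous question for uniform set systems goes back to Babai. Ellis, Kalai, and Narayanan \cite{EKN} bounded such systems with the Friedgut--Kalai sharp threshold theorem \cite{FK}, and they built large ones from cyclic strings whose longest run of ones exceeds the longest run of zeros. Our first construction is a variant of theirs. Kupavskii and Zakharov \cite{KZ} used spread approximations to bound regular intersecting set systems.

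\subsection{Our Techniques}
Our starting point is Saengrungkongka's direct proof \cite[Lem.~3.1]{Sae} of Kupavskii's density boost \cite{Kup}, given in work on spanning trees. There, one chooses a set $S$ maximizing the number of members that contain $S$, weighted by a \emph{small} negative power of the ambient density. The resulting family is only weakly spread, but almost nothing is lost in the size of $S$. This is the source of our sharp constants for large $k$.

We then compare $S$ with a random translate $gS$. If members through $S$ can avoid $gS$ and vice versa, spreadness produces two disjoint members. Avoiding $gS$ may be far too rare an event for weak spreadness to survive conditioning on it. We handle this by adding a sprinkling rate to the maximization, which lets us resample the coordinates of $gS$.

For very small $k$, weak spreadness is of no use. We then let the exceptional coordinates depend on a random box and control them by hypercontractivity. As in \cite{EKNS}, our boxes have sides of size $1$ and $k-1$. The exponent $\alpha$ enters through an entropy inequality of Gu and Polyanskiy \cite{GP}.

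\subsection{Outline}
Section~\ref{sec:prelim} proves the version of the spread lemma that we need, and Section~\ref{sec:boost} proves the density boost. Sections~\ref{sec:large} and~\ref{sec:small} bound families over large and small alphabets. Section~\ref{sec:constructions} gives the constructions and proves Theorem~\ref{thm:sharp}. Section~\ref{sec:together} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Background and Notation}
Logarithms are natural, and $z_+=\max(z,0)$. Note that
$$2<(k-1)\log k\leq\alpha\leq k\log k.$$
We regard a vector as a subset of the grid $\Omega=[n]\times[k]$ with one cell in each of the $n$ rows. A \vocab{partial vector} has at most one cell in each row. We write $W_j\subseteq[k]$ for row $j$ of $W\subseteq\Omega$, and $\calB\up$ for the family of subsets of $\Omega$ that contain a member of $\calB$. A \vocab{$p$-random set} includes each element independently with probability $p$.

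In Sections~\ref{sec:boost}--\ref{sec:small}, we use the following setup.
\begin{itemize}
\item $\calA\subseteq[k]^n$ is nonempty, intersecting, and invariant under a transitive group $G$, which acts on $\Omega$ by permuting rows. In particular, $\calA\up$ has no two disjoint members.
\item $\mu=|\calA|/k^n=e^{-K}$.
\item $\eps\in(0,\frac1{10}]$ is fixed, and $n$ is sufficiently large.
\end{itemize}

We write $D(\cdot\|\cdot)$ for relative entropy. We use the chain rule, data processing, and Pinsker's inequality $\|a-b\|_1^2\leq2D(a\|b)$. We also use Shearer's inequality: if $Z$ is a random vector and $J\subseteq[n]$ is a random set containing each index with probability $\theta$, then
\begin{equation}\label{eq:shearer}
\EE_J\,D(Z_J\|\text{uniform})\leq\theta\,D(Z\|\text{uniform}).
\end{equation}

\subsection{Spread Sets}
A random set $Z$ is \vocab{$r$-spread} if $\PP(T\subseteq Z)\leq r^{-|T|}$ for every $T$. The following is a case of the spread lemma of \cite{ALWZ}, in the sharpened form stated in \cite[\S2]{KZ}.

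\begin{lemma}[Spread Lemma]\label{lem:spread}
There is a constant $C_0$ such that the following holds for $L\geq2$. If a random set of size at most $L$ is $(C_0\log L)$-spread, then a $\frac18$-random set contains a member of its support with probability at least $0.99$.
\end{lemma}

We cannot afford $L=n$, so we first cut our sets down to small fragments. The use of fragments and of posterior resampling follows \cite{FKNP,MNSZ}. Let $H\subseteq\Omega$ always denote a random set whose rows are independent uniform subsets of $[k]$ of size $\lfloor k/2\rfloor$.

\begin{lemma}\label{lem:half}
There is a constant $C$ such that the following holds for $k\geq100$ and $M\geq2$. Let $\omega\subseteq\Omega$ be a random set with independent rows that contains each cell with probability at most $\frac3{2k}$. Let $\calB$ be a family of partial vectors, and let $Z$ be a $(C\log M)$-spread random member of $\calB\up$ with $\PP(Z=z)\leq e^M\PP(\omega=z)$ for all $z$. Then $\PP(H\in\calB\up)>\frac12$.
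\end{lemma}
\begin{proof}
Take three copies of $\omega$ and a uniform $I\in[4]^n$, independent of each other and of $Z$. Let $W$ be the union of the three copies. Form an $n\times4$ array $Y$ by placing $Z_j$ in position $I_j$ of row $j$, and the $j$th rows of the copies in the other positions. The pair $(Y,I)$ has density at most $e^M$ with respect to four independent copies of $\omega$ and an independent uniform $I$. Hence the conditional law of $I$ given $Y$ has expected relative entropy at most $M$ from uniform.

Given $Y$, we generate $I$ together with a second sample $I^*$ from this conditional law, one row at a time. If the laws of $I_j$ and $I_j^*$, each given its own past, have no atom larger than $\frac12$, then Hall's theorem lets us couple them so that $I_j\neq I_j^*$. A law on $[4]$ with an atom larger than $\frac12$ has relative entropy at least $\frac18$ from uniform. By the chain rule,
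$$\EE\,|\{j:I_j=I_j^*\}|\leq16M.$$
The set selected from $Y$ by $I^*$ has the law of $Z$, so it contains a member of $\calB$. Every cell of this member outside $W$ lies in $Z$, in a row where $I_j=I_j^*$. Thus, with probability at least $0.99$, there is $T\subseteq Z$ with $|T|\leq1600M$ and $W\cup T\in\calB\up$.

With probability at least $0.98$, this event has conditional probability at least $\frac12$ given $W$. Fix such a $W$ and condition on the event. Since $Z$ is independent of $W$, the set $T$ is $(\frac C2\log M)$-spread. For large $C$, Lemma~\ref{lem:spread} gives $\PP(W\cup W'\in\calB\up)\geq0.97$, where $W'$ is an independent $\frac18$-random set.

Finally, replace the rows of $W\cup W'$ by those of $H$, one at a time. Given the other rows, membership in $\calB\up$ is either certain or equivalent to row $j$ meeting some set $N\subseteq[k]$. Let $d=|N|$. If $d>\lceil k/2\rceil$, then $H_j$ always meets $N$. Otherwise,
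$$\PP\big((W_j\cup W_j')\cap N=\emptyset\big)\geq\left(1-\tfrac{3d}{2k}\right)^3\left(\tfrac78\right)^d\geq\left(\tfrac78e^{-9/k}\right)^d\geq0.51^d\geq\PP(H_j\cap N=\emptyset).$$
So no replacement decreases the probability of lying in $\calB\up$.
\end{proof}

\section{Density Boost}\label{sec:boost}
For $\delta\in[0,1]$, let $\omega_\delta$ be the union of a uniform vector and an independent $(\delta/k)$-random subset of $\Omega$. For $S\subseteq\Omega$, define
$$m(S,\delta)=\PP(\omega_\delta\cup S\in\calA\up).$$
Let $I_j(S,\delta)$ be the probability that $\omega_\delta\cup S$ lies in $\calA\up$, but leaves it when row $j$ of $\omega_\delta$ is resampled.

\begin{lemma}[Density Boost]\label{lem:boost}
Let $k\geq100$. There are a partial vector $S$ and $\delta\in[0,\eps]$ such that, with $m=m(S,\delta)$,
\begin{enumerate}[label=(\alph*)]
\item $(1-\eps)|S|\log k+\log(1/m)\leq K$;
\item the set $Z$ obtained by conditioning $\omega_\delta$ on $\omega_\delta\cup S\in\calA\up$ is $(k^\eps/2)$-spread;
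\item $\sum_jI_j(S,\delta)\leq2Km/\eps$.
\end{enumerate}
If only (a) and (b) are required, then we may take $\delta=0$.
\end{lemma}
\begin{proof}
Choose $S\subseteq\Omega$ and $\delta\in[0,1]$ maximizing
$$\log m(S,\delta)-(1-\eps)|S|\log k-K\delta/\eps.$$
For the last assertion, maximize over $S$ only, with $\delta=0$. Comparison with $(\emptyset,0)$ gives (a) and $\delta\leq\eps$.

Suppose that $S$ has $i\geq2$ cells in one row. A member of $\calA$ uses at most one of them, so we can delete $i-1$ of them and lose a factor of at most $i$ in $m$. Since $i<k^{(1-\eps)(i-1)}$, this contradicts maximality. So $S$ is a partial vector.

If $T\subseteq\omega_\delta$, then $T$ splits into a part in the uniform vector and a part in the $(\delta/k)$-random set. Each of the $2^{|T|}$ splittings occurs with probability at most $k^{-|T|}$. Conditioned on a splitting, $\omega_\delta$ is stochastically dominated by the union of $T$ and an unconditioned copy. Therefore, by maximality,
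$$\PP(T\subseteq Z)\leq\left(\frac2k\right)^{|T|}\frac{m(S\cup T,\delta)}{m}\leq(2k^{-\eps})^{|T|},$$
which is (b).

For (c), let $b_j$ be the probability that $\omega_\delta\cup S\in\calA\up$ given all rows except $j$. Either this event is certain, or it says that row $j$ of $\omega_\delta$ meets a certain set of $d\geq0$ letters. In the latter case, $1-b_j=(1-d/k)(1-\delta/k)^d$, so $b_j\leq2d/k$ and $\partial_\delta b_j\geq(d/k)(1-b_j)$. In both cases, $b_j(1-b_j)\leq2\,\partial_\delta b_j$. Hence
$$\sum_jI_j(S,\delta)=\sum_j\EE\,b_j(1-b_j)\leq2\,\partial_\delta m\leq2Km/\eps,$$
where the last step uses maximality and $\delta<1$.
\end{proof}

\section{Large Alphabets}\label{sec:large}
Let $S$ be a partial vector of size $s$, and let $G_0=\{g\in G:S\cap gS=\emptyset\}$. This set is closed under inversion. By transitivity, $|G_0|\geq(1-s^2/n)|G|$. Call $g\in G_0$ \vocab{free} if
$$\PP\big((H\setminus gS)\cup S\in\calA\up\big)>\tfrac12.$$
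To show that $g$ is free, it suffices to verify the hypotheses of Lemma~\ref{lem:half} for
$$\calB_g=\{A\setminus S:A\in\calA,\ A\cap gS=\emptyset\}.$$
Note that for $g\in G_0$, every $z$ with $z\cap gS=\emptyset$ and $z\cup S\in\calA\up$ lies in $\calB_g\up$.

\begin{lemma}\label{lem:free}
At most half of the elements of $G_0$ are free.
\end{lemma}
\begin{proof}
We show that $g$ and $g^{-1}$ cannot both be free. Couple $H$ with a copy $H'$ so that $H\cap H'=\emptyset$. If both were free, then by invariance each of the sets $(H\setminus gS)\cup S$ and $(H'\setminus S)\cup gS$ would lie in $\calA\up$ with probability greater than $\frac12$. This is impossible, as the two sets are disjoint.
\end{proof}

\begin{proposition}\label{prop:medium}
If $Q\to\infty$ and $\log k\geq\sqrt{\log\log n}$, then $K\geq(1-4\eps)k\log k\log Q$.
\end{proposition}
\begin{proof}
Suppose not, and take $S,\delta,m,Z$ from Lemma~\ref{lem:boost}. By part (a), $s\leq(1-3\eps)k\log Q$. Thus $s^2=o(n)$, and $\omega_\delta$ avoids any given translate of $S$ with probability
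$$\pi=\big((1-1/k)(1-\delta/k)\big)^s\geq e^{-(1+2\eps)s/k}\geq Q^{-1+\eps}.$$

For $g\in G$, let $J$ be the set of rows that meet $gS$. Form $Z_g$ from $Z$ by replacing the rows in $J$ with fresh rows of $\omega_\delta$, conditioned to avoid $gS$. Resampling the rows one at a time shows that
$$\PP(Z_g\cup S\notin\calA\up)\leq\frac1{m\pi}\sum_{j\in J}I_j(S,\delta).$$
By Lemma~\ref{lem:boost}(c), the average of the right side over $g\in G$ is at most
$$\frac{2sK}{\eps\pi n}\leq\frac{2k^2\log k\,\log^2Q}{\eps n}\,Q^{1-\eps}\leq\frac{2\log^2Q}{\eps Q^\eps}=o(1).$$
So all but $o(|G|)$ elements $g$ lie in $G_0$ and satisfy $\PP(Z_g\cup S\in\calA\up)\geq\frac12$.

For such a $g$, condition $Z_g$ on this event. The result lies in $\calB_g\up$ and is $(k^\eps/4)$-spread. Its density is at most $2/m\leq e^{K+2}$ with respect to $\omega_\delta$ conditioned to avoid $gS$. That random set has independent rows and cell probabilities at most $\frac1{k-1}+\frac\eps k\leq\frac3{2k}$. Since $\log(K+2)=O(\log^2k)=o(k^\eps)$, Lemma~\ref{lem:half} shows that $g$ is free. This contradicts Lemma~\ref{lem:free}.
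\end{proof}

For larger $k$, a family can afford to meet many translates of $S$. The next proposition measures the cost of doing so.

\begin{proposition}\label{prop:large}
If $k\geq n^{1/3}$, then there is an integer $s\geq1$ such that, with $b=1-(1-1/k)^s$,
$$K\geq(1-\eps)s\log k+\frac{(n-s^2)_+}{2s}\left((1-\eps)\log\frac1b-o(1)\right)_+.$$
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:boost} with $\delta=0$, so that $Z$ is a random vector with $D(Z\|\text{uniform})=\log(1/m)$. Suppose that $g\in G_0$ and $\PP(Z\cap gS=\emptyset)\geq k^{-\eps/2}$. Conditioned on avoiding $gS$, the vector $Z$ is $(k^{\eps/2}/2)$-spread and has density at most $k^n$ with respect to a uniform vector. As $\log(n\log k)=O(\log k)$, Lemma~\ref{lem:half} shows that $g$ is free.

By Lemma~\ref{lem:free}, at least half of all $g\in G_0$ therefore satisfy $\PP(Z\cap gS\neq\emptyset)>1-k^{-\eps/2}$. In particular, $s\geq1$. A uniform vector meets $gS$ with probability $b$. So for these $g$, data processing gives
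$$D(Z_J\|\text{uniform})\geq(1-\eps)\log(1/b)-o(1),$$
where $J$ is the set of rows meeting $gS$. By \eqref{eq:shearer}, the average of the left side over $G$ is at most $\frac sn\log(1/m)$. Now apply Lemma~\ref{lem:boost}(a).
\end{proof}

\section{Small Alphabets}\label{sec:small}
This section proves the following.

\begin{proposition}\label{prop:small}
If $k\geq3$ and $\log k\leq\sqrt{\log\log n}$, then $\mu<n^{1-(1-3\eps)\alpha}$.
\end{proposition}

We collect the analytic tools in Section~\ref{subsec:contraction}. In Section~\ref{subsec:boxes}, we show that a larger family would have many members in a typical random box. In Section~\ref{subsec:disjoint}, we couple two boxes to find disjoint members.

\subsection{Contraction}\label{subsec:contraction}
Let $(\xi,\zeta)$ be a pair of random variables on finite sets. Giving $\xi$ a new law $a$, while keeping the law of $\zeta$ given $\xi$, gives $\zeta$ a new law $c$. We call the pair \vocab{$\gamma$-contracting} if $\gamma D(c\|\zeta)\leq D(a\|\xi)$ for every $a$. Part (a) below is due to Gu and Polyanskiy \cite{GP}; we include a proof.

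\begin{lemma}\label{lem:contract}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A uniform ordered pair of distinct letters of $[k]$ is $\alpha$-contracting.
\item If the support of $(\xi,\zeta)$ is a connected bipartite graph and each edge has probability at least $p$, then the pair is $(1+p^4/2)$-contracting.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Here $c_i=(1-a_i)/(k-1)$, so $D(a\|\xi)-\alpha D(c\|\zeta)=\sum_i\psi(a_i)$ for a function $\psi$ with
$$\psi''(z)=\frac1z-\frac\alpha{(k-1)(1-z)}.$$
Thus $\psi$ is strictly convex up to some $z_0$ and strictly concave afterwards. At a minimum of the sum, at most one $a_i$ exceeds $z_0$, and those that do not are equal. So we may assume that one $a_i$ equals $z\in[1/k,1]$ and the others equal $(1-z)/(k-1)$. The sum is then a function $F(z)$ with $F(1/k)=F'(1/k)=F(1)=0$ and
$$F''(z)=\frac{k-2-(\alpha-1)z}{z(1-z)(k-2+z)}.$$
So $F$ is first convex and then concave. The conditions at $1/k$ give $F\geq0$ on the convex part, and then $F(1)=0$ gives $F\geq0$ on the concave part.

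(b) Let $f$ and $h$ be the densities of $a$ and $c$, so that $h(\zeta)=\EE[f(\xi)\mid\zeta]$ and $f\leq1/p$. Since $(z\log z)''\geq p$ on $(0,1/p]$,
$$D(a\|\xi)-D(c\|\zeta)\geq\tfrac p2\,\EE\,(f(\xi)-h(\zeta))^2.$$
The graph is connected and has at most $1/p$ edges, so $|f-h|\geq p(\max f-\min f)$ on some edge. The right side is therefore at least $\frac12p^4\operatorname{Var}f\geq\frac12p^4D(a\|\xi)$.
\end{proof}

The next lemma quantifies the link between contraction and hypercontractivity found by Ahlswede and G\'acs \cite{AG}. Put $\eta=(\log n)^{-5}$.

\begin{lemma}\label{lem:hyper}
Let $(\xi_j,\zeta_j)$, $j\in[n]$, be independent copies of a $\gamma$-contracting pair, where $\gamma\geq1+(\log n)^{-1/4}$ and each value of $\zeta_j$ has probability at least $1/\log n$. Let $\phi=\phi(\zeta_1,\dots,\zeta_n)\in[0,1]$ satisfy $\EE\phi\leq(\log n)^2/n$. If $n$ is large, then for every $0\leq i\leq n$,
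$$\PP\big(\EE[\phi\mid\xi_1,\dots,\xi_i]>\eta\big)\leq n^{-\gamma(1-(\log n)^{-1/3})}.$$
\end{lemma}
\begin{proof}
Let $M=\log n$, $t=M^{-1/2}$, $u=1+1/t$, $\beta=\gamma/((1+t)M^t)$, and $r=\beta u$. Note that $\beta\geq1$. Write $Tf=\EE[f(\zeta)\mid\xi]$. We claim that $\|Tf\|_r\leq\|f\|_u$ for all $f\geq0$.

First consider one coordinate, and assume by continuity that $f>0$. Let $a$ be the law whose density with respect to $\xi$ is proportional to $(Tf)^r$. Let $c$ be the resulting law of $\zeta$, and let $w\leq M$ be its density. The inequalities of Jensen and H\"older give
$$\log\EE(Tf)^r=r\,\EE_a\log Tf-D(a\|\xi)\leq r\log\|f\|_u+r\log\|w\|_{1+t}-D(a\|\xi).$$
Comparing second derivatives on $(0,M]$, we have
$$w^{1+t}-1-(1+t)(w-1)\leq t(1+t)M^t(w\log w-w+1).$$
Hence $r\log\|w\|_{1+t}\leq rtM^tD(c\|\zeta)=\gamma D(c\|\zeta)\leq D(a\|\xi)$. This proves the claim for one coordinate. As $r\geq u$, it extends to products by Minkowski's inequality.

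By the inequalities of Markov and Jensen, the probability in the statement is at most $\eta^{-r}\|T\phi\|_r^r\leq(\eta^{-u}\EE\phi)^\beta$. To finish, note that $\eta^{-u}\EE\phi\leq n^{-1+O(t\log M)}$ and $\beta=\gamma(1-O(t\log M))$.
\end{proof}

\subsection{Random Boxes}\label{subsec:boxes}
For the rest of this section, suppose that $k$ is as in Proposition~\ref{prop:small} but $\mu\geq n^{1-(1-3\eps)\alpha}$. Let $\kappa=\eps/\alpha$ and $\tau=\kappa/8$. Each of $k,\alpha,1/\kappa,1/\tau$ is $(\log n)^{o(1)}$, and $K\leq\alpha\log n$.

A \vocab{state} consists of a type in $\{-,0,+\}$ and a letter in $[k]$. The state $(-,u)$ allows only the letter $u$, while $(0,v)$ and $(+,v)$ allow every letter except $v$. A \vocab{box} is a sequence of $n$ states, one for each row. We make three further definitions.
\begin{itemize}
\item A \vocab{sample} of a box is a random subset of $\Omega$ with independent rows. It contains one uniform allowed letter in each row of type $0$, and all allowed letters in every other row.
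\item To \vocab{raise} a row is to replace $(0,v)$ by $(+,v)$, or $(-,u)$ by $(+,v)$ for a uniform $v\neq u$. A row of type $+$ is unchanged.
\item A box is \vocab{rich} if its sample lies in $\calA\up$ with probability at least $\mu/100$.
\end{itemize}
In a raised row, the sample contains every letter that was allowed before. So richness is preserved by raising, and it is also preserved by $G$. Since $k\geq3$, the possible raising moves form a connected graph on the states.

Let $X$ be a uniform vector. Independently for each $j$, let $B^0_j$ be $(-,X_j)$ with probability $\kappa$, and otherwise $(0,v)$ for a uniform $v\neq X_j$. Obtain $B^\theta$ from $B^0$ by raising each row independently with probability $\theta$.

\begin{lemma}\label{lem:rich}
The box $B^\tau$ is rich with probability at least $0.9$.
\end{lemma}
\begin{proof}
Suppose not, and define
$$f(X)=\frac1\tau\int_0^\tau\PP(B^\theta\text{ is rich}\mid X)\,d\theta.$$
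Then $\EE f<0.9$. Given $B^0$, the vector $X$ is distributed as a sample of $B^0$. Thus $\PP(X\in\calA,\ B^0\text{ is not rich})\leq\mu/100$, and so $\EE[f\mid X\in\calA]\geq0.99$. Markov's inequality gives
\begin{equation}\label{eq:tail}
\PP(f-\EE f\geq0.08)\geq\mu/2.
\end{equation}
We show that $f$ is too concentrated for this to hold.

Call $j$ \vocab{pivotal} for a box if its richness can be changed by changing row $j$. This does not depend on the state of row $j$. Write $X_{<j}=(X_1,\dots,X_{j-1})$, and set
$$\phi_j(B^0)=\frac1\tau\int_0^\tau\PP(j\text{ is pivotal for }B^\theta\mid B^0)\,d\theta,\qquad\lambda_j=\EE[\phi_j\mid X_{<j}].$$
Changing $X_j$ changes $f$ by at most $\EE[\phi_j\mid X]$. So, given $X_{<j}$, the $j$th increment of the Doob martingale of $f$ lies in an interval of length $\lambda_j$.

Fix $X_{<j}$. The derivative of $\PP(B^\theta\text{ is rich}\mid X_{<j})$ in $\theta$ is the sum over $i$ of the probability that the box is rich with row $i$ raised, but not with row $i$ unraised. For $i\geq j$, each possible raising move occurs in row $i$ with probability at least $\kappa/k^2$, independently of the other rows. If $i$ is pivotal, then by connectivity one of these moves changes richness. Integrating over $\theta$, we obtain
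\begin{equation}\label{eq:budget}
\EE\Big[\sum_{i\geq j}\lambda_i\Bigm|X_{<j}\Big]=\EE\Big[\sum_{i\geq j}\phi_i\Bigm|X_{<j}\Big]\leq R:=\frac{k^2}{\kappa\tau}=(\log n)^{o(1)}.
\end{equation}
This has two consequences.

First, whenever the partial sums of the $\lambda_i$ pass a multiple of $2R+1$, they overshoot by at most $1$. By \eqref{eq:budget}, they then pass the next multiple with conditional probability at most $\frac12$. With $h=\lceil\log^2n\rceil$, it follows that $\PP(\sum_i\lambda_i>h(2R+1))\leq2^{-h}$.

Second, transitivity gives $\EE\phi_j\leq R/n$ for every $j$. The type of $B_j^0$ is independent of $X_j$. So by Lemma~\ref{lem:contract}(a), passing from $X_j$ to $B^0_j$ multiplies relative entropy by at most $(1-\kappa)/\alpha+\kappa\leq(1+\eps)/\alpha$. Thus $(X_j,B_j^0)$ is $(1-\eps)\alpha$-contracting, and Lemma~\ref{lem:hyper} yields
$$\PP(\max_j\lambda_j>\eta)\leq n^{1-(1-2\eps)\alpha}.$$

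Outside these two events, $\sum_j\lambda_j^2\leq\eta h(2R+1)\leq(\log n)^{-2}$. Hoeffding's lemma, applied to each increment, gives $\EE\exp\big(y(f-\EE f)-\frac{y^2}8\sum_j\lambda_j^2\big)\leq1$ for every $y$. Taking $y=0.32\log^2n$, we conclude that
$$\PP(f-\EE f\geq0.08)\leq e^{-\Omega(\log^2n)}+n^{1-(1-2\eps)\alpha}=o(\mu),$$
contradicting \eqref{eq:tail}.
\end{proof}

Obtain $B$ from $B^\tau$ by raising each row with probability $\tau$ once more, and let $x$ be a sample of $B$. Put $L=5k(K+5)/\tau$, so that $L\leq\log^2n$. A \vocab{completion} of $\sigma=(B,x)$ is a member $A\in\calA$ that uses only letters allowed by $B$ and satisfies $|A\setminus x|\leq L$. We find one with a sequential coupling in the style of Marton \cite{Mar}.

\begin{lemma}\label{lem:completion}
The pair $\sigma$ has a completion with probability at least $0.8$.
\end{lemma}
\begin{proof}
Fix a rich $B^\tau$, and let $z$ be its sample conditioned to lie in $\calA\up$. Its relative entropy from the unconditioned sample is at most $K+5$, and all its letters are allowed by $B$. We generate $z$ and $\sigma$ together, one row at a time.

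If $B_j^\tau$ has type $-$ or $+$, then $z_j\subseteq x_j$ always. If $B_j^\tau=(0,v)$, let $a_j$ be the law of the letter $z_j$ given the earlier rows of $z$, and let $\nu$ be uniform on $[k]\setminus\{v\}$. The row $x_j$ is all of $[k]\setminus\{v\}$ with probability $\tau$, and is a letter drawn from $\nu$ otherwise. Matching equal letters as far as possible, we make the probability of $z_j\not\subseteq x_j$ at most
$$\sum_{u\neq v}\big((1-\tau)\nu(u)-a_j(u)\big)_+\leq\sum_{u\neq v}\frac{(\nu(u)-a_j(u))^2}{4\tau\nu(u)}\leq\frac k{2\tau}D(a_j\|\nu).$$
Here we used $(y-b)_+\leq y^2/(4b)$ and Pinsker's inequality. The chain rule gives $\EE|z\setminus x|\leq L/10$. So with conditional probability at least $0.9$, any member of $\calA$ inside $z$ is a completion. Now apply Lemma~\ref{lem:rich}.
\end{proof}

\subsection{Finding Disjoint Members}\label{subsec:disjoint}
\begin{proof}[Proof of Proposition~\ref{prop:small}]
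A row of $B$ has type $+$ with probability $p_+=2\tau-\tau^2$ and type $-$ with probability $p_-=(1-p_+)\kappa$. Given the type, its letter is uniform. We couple two copies $\sigma=(B,x)$ and $\sigma'=(B',x')$, independently in each row, as follows.

Give the two rows the types
\begin{itemize}
\item $(+,-)$ or $(-,+)$, with probability $p_+$ each;
\item $(0,-)$ or $(-,0)$, with probability $p_--p_+$ each;
\item $(0,0)$, with probability $1-2p_-$.
\end{itemize}
Each of these probabilities is at least $\tau$. Independently, choose a uniform ordered pair $(u,v)$ of distinct letters. According to its type, let $\sigma_j=(B_j,x_j)$ be
$$\big((-,u),\{u\}\big),\qquad\big((0,v),\{u\}\big),\qquad\text{or}\qquad\big((+,v),[k]\setminus\{v\}\big).$$
Define $\sigma_j'$ in the same way, with $u$ and $v$ exchanged. Both marginals are correct. Since type $+$ is always paired with type $-$,
\begin{equation}\label{eq:avoid}
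B'\text{ allows no cell of }x,\qquad B\text{ allows no cell of }x'.
\end{equation}

The support graph of $(\sigma_j,\sigma_j')$ is connected. Indeed, the vertices of type $0$ on either side are indexed by the pairs $(u,v)$, and edges of type $(0,0)$ join equal pairs. Edges of type $(0,-)$ link the pairs with the same $v$ through a common neighbor, and edges of type $(-,0)$ do so for pairs with the same $u$. As $k\geq3$, this links all pairs. Every vertex of type $-$ has a neighbor of type $0$, and every vertex of type $+$ has a neighbor of type $-$. Each edge has probability at least $\tau/k^2=(\log n)^{-o(1)}$, so by Lemma~\ref{lem:contract}(b) the pair is $(1+(\log n)^{-1/4})$-contracting.

If $\sigma$ has a completion, choose one, $A$, uniformly at random, and let $J$ be the set of rows meeting $A\setminus x$. Otherwise, let $J=\emptyset$. Define $A'$ and $J'$ from $\sigma'$ with independent randomness. Both completions exist with probability at least $0.6$. They then share a cell, which by \eqref{eq:avoid} lies in neither $x$ nor $x'$. Hence $\PP(J\cap J'\neq\emptyset)\geq0.6$.

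On the other hand, let $\psi_j(\sigma)=\PP(j\in J\mid\sigma)$. Then $\sum_j\psi_j\leq L$, and $\EE\psi_j\leq L/n$ by transitivity. Lemma~\ref{lem:hyper} gives
$$\PP(J\cap J'\neq\emptyset)\leq\sum_j\EE\big[\psi_j(\sigma)\,\EE[\psi_j(\sigma')\mid\sigma]\big]\leq L\eta+\sum_j\PP\big(\EE[\psi_j(\sigma')\mid\sigma]>\eta\big)=o(1),$$
a contradiction.
\end{proof}

\section{Constructions}\label{sec:constructions}
The positions of a fixed letter in a uniform vector form a $(1/k)$-random set $P\subseteq[n]$. Therefore $e^{-\Delta(n,k)}\geq\PP(P\in\calB)$ for every symmetric intersecting family $\calB$ of subsets of $[n]$. We use Harris's inequality, which says that increasing events in $P$ are positively correlated.

\begin{lemma}\label{lem:runs}
Let $d,v$ be positive integers with $w=d+v\leq n$, and let $y=1-(1-1/k)^v$. Then
$$e^{-\Delta(n,k)}\geq\max\left\{k^{-w}y^{n/(2d)+2},\ \tfrac12\min\big(1,\lfloor n/w\rfloor k^{-w}\big)\,y^{n/d+2}\right\}.$$
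\end{lemma}
\begin{proof}
Let $\calB$ consist of the sets $P\subseteq\mathbb Z_n$ for which there is an $i$ such that $P$ contains $i+[0,w)$ and meets $i+h+[0,w)$ for all $0\leq h\leq n/2$. This family is symmetric. Given two members, one of their starting points is at most $n/2$ ahead of the other, so the members intersect.

Each interval $h+[0,w)$ contains the arc $ad+[0,v)$ with $a=\lceil h/d\rceil$, and $P$ meets each such arc with probability $y$. For the first bound, require $P$ to contain $[0,w)$ and meet the arcs with $0\leq a\leq\lceil n/(2d)\rceil$. For the second, require it to contain one of $\lfloor n/w\rfloor$ disjoint intervals of length $w$ and meet the arcs with $0\leq a\leq\lceil n/d\rceil$. Both bounds follow from Harris's inequality.
\end{proof}

Our second construction uses a cyclotomic base block, as in Wilson's difference families \cite{Wil}. We need two standard results, in which $d$ and $e$ are fixed.
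\begin{itemize}
\item (A consequence of Weil's bound \cite[Thm.~5.41]{LN}.) If $z_1,\dots,z_d\in\mathbb F_q$ are distinct and $C_1,\dots,C_d$ are cosets of a subgroup of index $e$ in $\mathbb F_q^\times$, then $q/e^d+O(\sqrt q)$ elements $a$ satisfy $a-z_i\in C_i$ for all $i$.
\item (Pippenger \cite[Thm.~4.7.1]{AS}.) If a $d$-uniform hypergraph on $N$ vertices has all degrees $(1+o(1))r$ and all codegrees $o(r)$, where $r\to\infty$, then $(1+o(1))N/d$ of its edges cover the vertices.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix integers $d\geq2$ and $j>\binom d2$. Let $q\to\infty$ through primes congruent to $2j+1$ modulo $4j$. The subgroup $\Lambda$ of index $2j$ in $\mathbb F_q^\times$ has odd order, so its cosets form $j$ pairs $\{C,-C\}$. Using Weil's bound, choose a $d$-set $F\subseteq\mathbb F_q$, one element at a time, whose nonzero differences occupy $\binom d2$ distinct pairs. Let $Y$ be the union of one coset from each remaining pair.

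Our ground set is the group $\Gamma=\{z\mapsto az+b:a\in\Lambda,\ b\in\mathbb F_q\}$, acting on itself from the left, so $n=q(q-1)/(2j)$. Call $gF$ the block of $g\in\Gamma$. Let $\calB$ consist of the sets $P\subseteq\Gamma$ for which there is $v\in\mathbb F_q$ such that
\begin{itemize}
\item $P$ contains all $d|\Lambda|$ elements whose block contains $v$; and
\item the blocks of the elements of $P$ cover $v+Y$.
\end{itemize}
This family is $\Gamma$-invariant. Consider two members, with points $v$ and $v'$. If a block contains both points, then the members intersect. Otherwise $v'\in v+Y$ or $v\in v'+Y$, and again they intersect.

Consider the hypergraph of blocks contained in $Y$. For $y\in Y$ and $z\in F$, the element with multiplier $a\in\Lambda$ that maps $z$ to $y$ has its block in $Y$ exactly when $y+a(z'-z)\in Y$ for all $z'\in F\setminus\{z\}$. The points $0$ and $-y/(z'-z)$ are distinct. So by Weil's bound, every degree is $(1+o(1))d|\Lambda|(|Y|/q)^{d-1}=\Theta(q)$. All codegrees are at most $1$.

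Let $p=(\log q)^2/q$, which exceeds $1/k$. By Chernoff's bound and Pippenger's theorem, with high probability a $p$-random subset of $\Gamma$ contains $(1+o(1))|Y|/d$ elements whose blocks cover $Y$. Keeping each element with probability $1/(pk)$ gives a $(1/k)$-random set, and $\log(pk)=(1+o(1))\ell$. Harris's inequality, with $v=0$, now gives
$$\Delta(n,k)\leq d|\Lambda|\log k+(1+o(1))\ell|Y|/d.$$
Write $f=d^2/(2j)$ and $\lambda=1-\frac1{2c}$, so that $\ell=(\lambda+o(1))\log k$. The right side equals
$$(1+o(1))\sqrt n\log k\left(\sqrt f+\frac{\lambda(1-f+f/d)}{2\sqrt f}\right).$$
Take $d$ large and choose $j$ so that $f$ is close to $\lambda/(2-\lambda)\in(0,1)$. The last factor is then arbitrarily close to $\sqrt{\lambda(2-\lambda)}$. Since $\log(k\sqrt n)=(2-\lambda+o(1))\log k$, the theorem follows.
\end{proof}

\section{Putting Everything Together}\label{sec:together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
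Let $\calA$ be a largest family, so that $K=\Delta(n,k)$. Put $s_0=\sqrt{n/\log n}$, so that $Q=(s_0/k)^2$.
\begin{itemize}
\item \textbf{Suppose that $Q\to\infty$.} If $\log k\leq\sqrt{\log\log n}$, we use Proposition~\ref{prop:small} and $\log Q=(1+o(1))\log n$. Otherwise, we use Proposition~\ref{prop:medium} and $\alpha\leq k\log k$. As $\alpha>2$ and $\eps$ is arbitrary, both give $K\geq(1-o(1))(\alpha-1)\log Q$.

For the converse, use the second bound of Lemma~\ref{lem:runs} with
$$d=k,\qquad v=\left\lceil\frac{(1+\eps)\log Q}{\log k-\log(k-1)}\right\rceil.$$
Then $w\leq3k\log Q$, so $n/w\geq Q$. Also $k^{-w}=Q^{-(1+\eps+o(1))\alpha}$ and $y\geq1-Q^{-1-\eps}$. Since $\log n=O(\log k\log Q)$,
$$(n/d+2)\log(1/y)=O(Q^{-\eps}k\log n)=o(\alpha\log Q).$$
Thus $K\leq((1+\eps+o(1))\alpha-1)\log Q$, which proves (a).

\item \textbf{Suppose that $Q=\Theta(1)$.} Take $s$ from Proposition~\ref{prop:large}. If $s\geq s_0$, then the first term there is $\Omega(\sqrt{n\log n})$. Otherwise $s=O(k)$ and $s^2=o(n)$, so $\log(1/b)=\Omega(1)$ and the second term is $\Omega(n/s_0)=\Omega(\sqrt{n\log n})$. Conversely, Lemma~\ref{lem:runs} with $d=v=k$ gives $K=O(k\log k+n/k)=O(\sqrt{n\log n})$. This proves (b).

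\item \textbf{Suppose that $Q\to0$.} Then $\ell=\log(k/s_0)\to\infty$. For the lower bound, we may assume that $K\leq\sqrt{n\ell\log(k\sqrt n)}$. The first term in Proposition~\ref{prop:large} then forces $s\leq3s_0\sqrt\ell$, so $\log(1/b)\geq\log(k/s)\geq(1-o(1))\ell$. Hence
\begin{align*}
K&\geq(1-\eps-o(1))\left(s\Big(\log k-\frac\ell2\Big)+\frac{n\ell}{2s}\right)\tag{Proposition~\ref{prop:large}}\\
&\geq(1-\eps-o(1))\sqrt{n\ell\log(ks_0)},\tag{AM--GM}
\end{align*}
and $\log(ks_0)=(1+o(1))\log(k\sqrt n)$.

For the upper bound, use the first bound of Lemma~\ref{lem:runs} with $d=\lceil\sqrt{n\ell/(2\log k)}\rceil$ and $v=\lceil d/\ell\rceil$. Since $\ell\leq\log k\leq\ell\log n$, we have $s_0/2\leq d\leq\sqrt n$. Thus $w=(1+o(1))d$ and $y\geq\frac12\min(1,v/k)\geq e^{-(1+o(1))\ell}$. It follows that
\[K\leq(1+o(1))\left(d\log k+\frac{n\ell}{2d}\right)=(1+o(1))\sqrt{2n\ell\log k}.\qedhere\]
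\end{itemize}
\end{proof}

\begin{thebibliography}{MNSZ22}
\bibitem[AG76]{AG} R. Ahlswede and P. G\'acs, \emph{Spreading of sets in product spaces and hypercontraction of the Markov operator}, Ann. Probab. 4 (1976).
\bibitem[AS16]{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem[ALWZ21]{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021).
\bibitem[DFR08]{DFR} I. Dinur, E. Friedgut, and O. Regev, \emph{Independent sets in graph powers are almost contained in juntas}, Geom. Funct. Anal. 18 (2008).
\bibitem[EKNS21]{EKNS} S. Eberhard, J. Kahn, B. Narayanan, and S. Spirkl, \emph{On symmetric intersecting families of vectors}, Combin. Probab. Comput. 30 (2021). arXiv:1909.11578.
\bibitem[EKN20]{EKN} D. Ellis, G. Kalai, and B. Narayanan, \emph{On symmetric intersecting families}, European J. Combin. 86 (2020). arXiv:1702.02607.
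\bibitem[FKNP21]{FKNP} K. Frankston, J. Kahn, B. Narayanan, and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. 194 (2021).
\bibitem[FK96]{FK} E. Friedgut and G. Kalai, \emph{Every monotone graph property has a sharp threshold}, Proc. Amer. Math. Soc. 124 (1996).
\bibitem[GP23]{GP} Y. Gu and Y. Polyanskiy, \emph{Non-linear log-Sobolev inequalities for the Potts semigroup and applications to reconstruction problems}, Comm. Math. Phys. 404 (2023).
\bibitem[KLM23]{KLM} N. Keller, N. Lifshitz, and O. Marcus, \emph{Sharp hypercontractivity for global functions}, arXiv:2307.01356.
\bibitem[Kup24]{Kup} A. Kupavskii, \emph{An almost complete $t$-intersection theorem for permutations}, arXiv:2405.07843.
\bibitem[KZ24]{KZ} A. Kupavskii and D. Zakharov, \emph{Spread approximations for forbidden intersections problems}, Adv. Math. 445 (2024). arXiv:2203.13379.
\bibitem[LN97]{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.
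\bibitem[Mar86]{Mar} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986).
\bibitem[MNSZ22]{MNSZ} E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik, \emph{A second moment proof of the spread lemma}, arXiv preprint, 2022.
\bibitem[Sae25]{Sae} P. Saengrungkongka, \emph{On $t$-intersecting families of spanning trees}, arXiv preprint, July 2025.
\bibitem[Wil72]{Wil} R. M. Wilson, \emph{Cyclotomy and difference families in elementary abelian groups}, J. Number Theory 4 (1972).
\end{thebibliography}
\end{document}
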